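# Sparse PCA certification in $O(d^2+\mathrm{poly}(k))$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iakovidis and Pensia solved sparse PCA certification in time $O(d^2+dk^{O(\log k)})$ and asked whether $d^2\,\mathrm{poly}(k)$ is possible. We achieve that bound deterministically. With randomization we achieve $O(d^2+\mathrm{poly}(k))$, which is optimal for $3\le k\le d^{c}$, where $c>0$ is a constant. We also solve the standard semidefinite relaxation itself, to within a factor $1+\varepsilon$, in time $\tilde O(d^2/\varepsilon+\mathrm{poly}(k/\varepsilon))$. Further consequences are subquadratic algorithms from samples with polynomial dependence on $k$, and a quadratic-time robust sparse mean estimator for heavy-tailed data whose sample size scales as $k^2$ instead of $k^4$.

## 1. Introduction

Let $M\succeq0$ be a $d\times d$ matrix and let $2\le k\le d$. Write $\|M\|_{\mathrm{op},k}$ for the maximum of $v^\top Mv$ over $k$-sparse unit vectors $v$. The standard relaxation [dEJL] is

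$$\mathrm{SDP}_k(M)=\max_{X\in\mathcal X_k}\langle M,X\rangle,\qquad \mathcal X_k=\{X\succeq0:\ \operatorname{tr}X=1,\ \|X\|_1\le k\},$$

where $\|\cdot\|_1$ is the entrywise norm. It satisfies $\|M\|_{\mathrm{op},k}\le\mathrm{SDP}_k(M)$.

**The certification problem [IP].** Either report correctly that $\|M\|_{\mathrm{op},k}\le2$, or return a matrix $X$ with $\langle M,X\rangle\ge1$. The matrix must lie in $\mathcal X_k$ or equal $uu^\top$ for an $O(k^2)$-sparse unit vector $u$.

### Previous results

To my knowledge, the best known bounds are the following.

* **Certification.** Iakovidis and Pensia [IP] give a deterministic algorithm with time $O(d^2+dk^{O(\log k)})$. This is $O(d^2)$ for $k\le\exp(c\sqrt{\log d})$. Their main open question is whether $d^2\,\mathrm{poly}(k)$ is possible.
* **Solving the SDP.** Existing solvers take $\Omega(d^4)$ time; see [dEJL, KSTZ, IP]. Generic multiplicative-weights solvers, including the recent [BDGV], depend polynomially on a width parameter, which here can be polynomial in $d$.
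* **Sample access.** When $M$ is the covariance of $d^{o(1)}$ given samples, [IP] obtain time $d^{1.72}k^{O(\log k)}$. Their witness may be a $k^C$-sparse vector, for a large constant $C$. This builds on Pensia's algorithm for Gaussian data [Pe] and on Valiant's correlation detection [Va].
* **Robust sparse mean estimation.** The estimators of [IP] with near-optimal error have a factor $k^{O(\log k)}$ in their running time. For heavy-tailed data, their quadratic-time estimator uses $O(k^4\log d/\varepsilon)$ samples. The bound $O(k^2\log d/\varepsilon)$ of [DKLP] required solving the SDP.

### New results

We count real arithmetic operations. Let $\varepsilon\in(0,1]$ be the accuracy and $\delta\le1/2$ the failure probability, and put $L=\log(dk/(\varepsilon\delta))$. The notation $\tilde O$ hides factors $L^{O(1)}$, and $O^*$ hides factors $(kL/\varepsilon)^{O(1)}$.

**Theorem 1 (certification).** The certification problem can be solved

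* (a) with probability $0.99$ in time $O(d^2+k^{O(1)})$;
* (b) deterministically in time $O(d^2k^{12})$.

The term $d^2$ is necessary for $k\ge3$. The matrix $0.9I$ has no witness. Setting all entries of a random $3\times3$ principal block to $0.9$ raises its sparse norm to $2.7$, and noticing this change requires $\Omega(d^2)$ queries.

**Theorem 2 (solving the SDP).** For every $M\succeq0$, one can compute $X\in\mathcal X_k$ with $O^*(d)$ nonzero entries and $\mathrm{SDP}_k(M)\le(1+\varepsilon)\langle M,X\rangle$

* (a) with probability $1-\delta$ in time $\tilde O(d^2/\varepsilon+(k/\varepsilon)^{O(1)})$;
* (b) deterministically in time $\tilde O(d^2(k/\varepsilon)^{11})$.

**Theorem 3 (sample access).** Fix any $\gamma>0$, and put

$$K=2(32k/\varepsilon)^{1+\gamma},\qquad e(\gamma)=2-\frac{\gamma}{4+4\gamma}.$$

Let $M=ZZ^\top$, where $Z\in\mathbb R^{d\times n}$ is given. In time $O^*(nd+d^{e(\gamma)})$, with probability $1-\delta$, one can either report correctly that $\mathrm{SDP}_k(M)\le1+\varepsilon$, or return $X\in\mathcal X_K$ with $O^*(d)$ nonzero entries and $\langle M,X\rangle\ge1$. The hidden factors depend on $\gamma$. For $\gamma=100$, one may take $e(\gamma)=1.6$.

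The output type differs from that of [IP], whose sample-access algorithm returns an element of $\mathcal X_k$ or a $k^C$-sparse vector. Our $\ell_1$ budget can be $k^{1+\gamma}$ for arbitrarily small $\gamma$, which gives the following sample sizes.

**Corollary 4 (robust sparse mean estimation).** Suppose an adversary replaces an $\varepsilon\le0.01$ fraction of i.i.d. samples from a distribution with $k$-sparse mean. With probability $0.99$, the mean can be estimated as follows.

| Distribution | $\ell_2$ error | Samples | Time |
|---|---|---|---|
| Heavy-tailed | $O(\sqrt\varepsilon)$ | $O(k^2\log d/\varepsilon)$ | $\tilde O(d^2k^2+(k/\varepsilon)^{O(1)})$ |
| Heavy-tailed | $O(\sqrt\varepsilon)$ | $O(k^{2+2\gamma}\log d/\varepsilon)$ | $O^*(d^{e(\gamma)})$ |
| Subgaussian | $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ | $O(k^2\log d/\varepsilon^2)$ | $\tilde O(d^2k^2/\varepsilon^3+(k/\varepsilon)^{O(1)})$ |
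| Subgaussian | $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ | $O((k/\varepsilon)^{2+2\gamma}\log d/\varepsilon^2)$ | $O^*(d^{e(\gamma)})$ |

As in [IP], "heavy-tailed" means covariance at most $I$ and $O(1)$ coordinatewise central fourth moments. "Subgaussian" means $O(1)$-subgaussian with covariance $I$.

The polynomials in $k$ are large and have not been optimized. The randomized algorithms use fast rectangular matrix multiplication.

### Approach

The algorithm of [IP] explores balls of radius $\log k$ in a correlation graph, which costs $k^{O(\log k)}$. We work instead with the dual problem: add a positive semidefinite matrix to $M$ so that all off-diagonal entries become small.

We solve the dual by matrix multiplicative weights [AK]. The width is independent of $d$ because the opposing player must spread its mass according to vertex capacities. The capacities leave a small set of vertices unconstrained, and an outer reweighting loop makes each vertex unconstrained only rarely. Diagonal rescaling and small exceptional sets are familiar from solvers for Max-Cut and related SDPs [AK, St, LP].

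To obtain additive dependence on $k$, we enforce only a sample of the constraints and add violated ones later, in the style of Clarkson [Cl].

## 2. Preliminaries

A *pair* is a two-element subset of $[d]$. Every $X\in\mathcal X_k$ has nonnegative diagonal and off-diagonal $\ell_1$ mass at most $k-1$. Hence, for symmetric $A$ and $Q$,

$$Q\succeq A\quad\Longrightarrow\quad \mathrm{SDP}_k(A)\le\max_iQ_{ii}+(k-1)\max_{i\ne j}|Q_{ij}|.\tag{1}$$

Call a symmetric matrix $A$ *admissible* if $A_{ii}\ge0$ and $|A_{ij}|\le1$ for all $i,j$. It need not be positive semidefinite. For admissible $A$ we use the following terms.

* A *witness* is a matrix $X\in\mathcal X_k$ with $\langle A,X\rangle\ge1$ and $O^*(d)$ nonzero entries.
* A *candidate* is a triple $(Q,a,q)$ with $Q=A+UU^\top$, where $U$ is stored and has $O^*(1)$ columns, such that
$$q\ge0,\qquad Q_{ii}\le a\ \text{ for all }i,\qquad a+(k-1)q\le1+\varepsilon.$$
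* The *excess* of a pair $\{i,j\}$ in a candidate is $\max(0,|Q_{ij}|-q)$. The pairs with positive excess form the *violation graph*.

Every candidate satisfies $0\le a\le2$, $q\le4/k$ and $|Q_{ij}|\le3$. An average of $O^*(1)$ candidates is a candidate, obtained by concatenating the scaled factors. The excess of a pair in the average is at most the average of its excesses.

We use three standard results.

* **Johnson–Lindenstrauss.** Given $d$ vectors $x_i$, a Gaussian projection to dimension $O(\xi^{-2}\log(d/\delta))$ preserves every $\langle x_i,x_j\rangle$ up to $\xi\|x_i\|\|x_j\|$, with probability $1-\delta$.
* **Coppersmith [Co]** (see also [Wi]). A $b\times b^{0.17}$ matrix and a $b^{0.17}\times b$ matrix can be multiplied in $b^2\,\mathrm{polylog}(b)$ operations. By blocking, a $b\times m$ by $m\times b$ product costs
$$\tilde O(b^2+mb^{1.83}).\tag{2}$$
* **Le Gall [LG].** Let $\omega(\kappa)$ be the exponent of $b\times b^\kappa$ by $b^\kappa\times b$ multiplication. Then $\omega(0.3)=2$ and $\omega(0.8)<2.225$.

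Each algorithm makes $O^*(1)$ calls to randomized subroutines, and we divide $\delta$ among them. This changes $L$ only by a constant factor, and "w.h.p." refers to these events. A run that exceeds its time bound is aborted. We also use the inequality $d^{1.83}z\le d^2+z^{12}$ for $z\ge1$.

## 3. The basic solver

In this section $k\ge2$ may be any real number.

### 3.1 A greedy response with capacities

The input is a symmetric matrix $Q$, a set $\mathcal L$ of pairs, and positive integer capacities $c_1,\dots,c_d$ with sum at least $d$. We make two separate passes, each with a supply of $d$ tokens. Ties are broken in a fixed order.

**Diagonal pass.** Scan the indices in decreasing order of $Q_{ii}$. Give index $i$ as many of the remaining tokens as possible, subject to its count $y_i$ being at most $c_i$. Let $a$ be the value of $Q_{ii}$ at the index receiving the last token.

**Pair pass.** Scan $\mathcal L$ in decreasing order of $|Q_{ij}|$. Give each pair as many of the remaining tokens as possible, subject to the counts satisfying $\sum_jy_{ij}\le c_i$ for every $i$. If all $d$ tokens are used, let $q$ be the value of $|Q_{ij}|$ at the pair receiving the last one. Otherwise let $q=0$.

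Let $B$ be the set of indices whose capacity is exhausted in either pass. Define a symmetric matrix $Y$ by

$$Y_{ii}=\frac{y_i}{d},\qquad Y_{ij}=\frac{(k-1)y_{ij}}{2d}\operatorname{sign}(Q_{ij})\quad(i\ne j).$$

Call a pair *missed* if it is disjoint from $B$ and $|Q_{ij}|>q$.

**Lemma 5.**

1. $\operatorname{tr}Y=1$, $\|Y\|_1\le k$, and $Y$ has at most $3d$ nonzero entries. Also $\sum_j|Y_{ij}|\le kc_i/d$ for every $i$.
2. $\langle Y,Q\rangle\ge a+(k-1)q$.
3. $\sum_{i\in B}c_i\le3d$, every $i\notin B$ has $Q_{ii}\le a$, and no pair of $\mathcal L$ is missed.

*Proof.* Part 1 follows by counting tokens.

For part 2, all $d$ diagonal tokens lie on entries at least $a$. If $q>0$, then all $d$ pair tokens lie on entries of magnitude at least $q$.

For part 3, a diagonal token uses one unit of capacity and a pair token uses two. An index with $Q_{ii}>a$ was scanned without exhausting the supply, so its capacity was exhausted. For the same reason, a pair of $\mathcal L$ with $|Q_{ij}|>q$ has an exhausted endpoint. ∎

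The next lemma shows that a random list controls almost all pairs. The proof is a sample-compression argument in the sense of [LW].

**Lemma 6.** Fix $Q$, the capacities, a set $F$ of pairs, and $\Delta_0>0$. Independently for each $i$, let $R_i$ consist of

$$r_i=\left\lceil\frac d{\Delta_0}\big(c_i\ln d+\ln(d/\delta)\big)\right\rceil$$

independent uniformly random pairs containing $i$. Take $\mathcal L=F\cup\bigcup_iR_i$. With probability $1-\delta$, every index lies in at most $\Delta_0$ missed pairs.

*Proof.* Fix $i$ and condition on all $R_l$ with $l\ne i$. For a set $D$ of at most $c_i$ pairs containing $i$, let $\mathrm{Miss}(D)$ be the set of missed pairs containing $i$ when $R_i$ is replaced by $D$. There are at most $d^{c_i}$ such sets $D$, and $\mathrm{Miss}(D)$ does not depend on $R_i$.

If $|\mathrm{Miss}(D)|>\Delta_0$, then $R_i$ avoids $\mathrm{Miss}(D)$ with probability at most $e^{-r_i\Delta_0/d}$. So with probability $1-\delta/d$, the sample $R_i$ meets every $\mathrm{Miss}(D)$ of size greater than $\Delta_0$.

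Now let $D$ be the set of pairs of $R_i$ that receive tokens in the actual run. Then $|D|\le c_i$. Deleting pairs that receive no token does not change the run, so the actual set of missed pairs at $i$ is $\mathrm{Miss}(D)$. By Lemma 5 it avoids $R_i$, so its size is at most $\Delta_0$. Take a union bound over $i$. ∎

### 3.2 The solver

**Proposition 7.** Let $A$ be admissible.

* (a) Suppose an entry of $A$ can be evaluated in time $O^*(1)$. Let $F$ be a set of pairs and let $1\le\Delta\le d$. In time $O^*(|F|+d^2/\Delta)$ one can find, w.h.p., either a witness or a candidate whose violation graph avoids $F$ and has maximum degree at most $\Delta$.
* (b) If $A$ is given explicitly, one can deterministically find a witness or conclude that $\mathrm{SDP}_k(A)\le1+\varepsilon$, in time $O(d^2(k/\varepsilon)^{11}\log^4d)$.

*Proof.* Set

$$\eta=\frac\varepsilon6,\qquad\Lambda=\frac{24k}\varepsilon,\qquad\Gamma=k(\Lambda+1),\qquad\theta=\frac\eta{\Gamma^2},$$

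$$T=\left\lceil\frac{\Gamma^2\ln(d+1)}{\eta^2}\right\rceil,\qquad N=\lceil\Lambda\log_2d\rceil.$$

**The algorithm.** Give each index weight $1$, and run $N$ phases. At the start of a phase, let $w$ be the weight vector normalized to have sum $1$, and put

$$c_i=\lceil\Lambda dw_i\rceil,\qquad W=\frac{\operatorname{diag}(c_1,\dots,c_d)}{\sum_ic_i}.$$

For $s=1,\dots,T$, do the following.

1. Define, without computing them,
$$E_s=\exp\Big(-\theta\sum_{r<s}G_r\Big),\qquad Z_s=\frac{E_s}{1+\operatorname{tr}E_s},\qquad P_s^*=W^{-1/2}Z_sW^{-1/2}.$$
Compute a matrix $P_s\succeq0$, as described below, such that for all $i,j$,
$$|(P_s-P_s^*)_{ij}|\le\frac\eta\Gamma\sqrt{(P_s^*)_{ii}(P_s^*)_{jj}}.\tag{3}$$
2. Run the greedy response on $A+P_s$ to obtain $Y_s,a,q,B$. In (a), use a fresh list from Lemma 6 with $\Delta_0=\Delta/N$. In (b), use the list of all pairs.
3. If $a+(k-1)q\le1+3\eta$, let $P$ be $P_s$ with the rows and columns in $B$ set to zero. Record $(A+P,a,q)$, double the weights of the indices in $B$, and end the phase.
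4. Otherwise set $G_s=W^{-1/2}Y_sW^{-1/2}$.

**A phase that does not end within $T$ steps yields a witness.** Since $\sum_ic_i\le(\Lambda+1)d$, Lemma 5 gives $\sum_j|(Y_s)_{ij}|\le\Gamma W_{ii}$. Using $|x_ix_j|\le(x_i^2+x_j^2)/2$, we obtain for every vector $x$

$$\sum_{i,j}|(Y_s)_{ij}|\,|x_ix_j|\le\Gamma\,x^\top Wx.\tag{4}$$

In particular, $\|G_s\|_{\mathrm{op}}\le\Gamma$.

Apply (4) with $x_i=\sqrt{(P_s^*)_{ii}}$, for which $x^\top Wx=\operatorname{tr}Z_s\le1$. Together with (3), this gives $|\langle Y_s,P_s-P_s^*\rangle|\le\eta$. The test in step 3 failed, so $\langle Y_s,A+P_s\rangle>1+3\eta$ by Lemma 5. Therefore

$$\langle G_s,Z_s\rangle=\langle Y_s,P_s^*\rangle\ge1+2\eta-\langle A,Y_s\rangle.\tag{5}$$

Let $\Phi_s=1+\operatorname{tr}E_s$, so that $\Phi_1=d+1$. The Golden–Thompson inequality and the bound $e^{-x}\le1-x+x^2$ for $|x|\le1$ give

$$\Phi_{s+1}\le\Phi_s\big(1-\theta\langle G_s,Z_s\rangle+\theta^2\Gamma^2\big).$$

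Let $\bar G$ and $\bar Y$ be the averages over the $T$ steps. The quantity $\Phi_{T+1}$ is at least $1$ and at least $\exp(-\theta T\lambda_{\min}(\bar G))$. Taking logarithms and using (5),

$$\max\{0,-\lambda_{\min}(\bar G)\}\le\frac{\ln(d+1)}{\theta T}+\theta\Gamma^2-\frac1T\sum_s\langle G_s,Z_s\rangle\le\langle A,\bar Y\rangle-1.$$

Put $\nu=\langle A,\bar Y\rangle-1$. We have shown that $\nu\ge0$ and $\bar Y+\nu W\succeq0$. Return

$$X=\frac{\bar Y+\nu W}{1+\nu}.$$

This matrix is positive semidefinite, has trace $1$, and has $O(dT)$ nonzero entries. Its $\ell_1$ norm is at most $(k+\nu)/(1+\nu)\le k$. Since $\langle A,W\rangle\ge0$, we also have $\langle A,X\rangle\ge\langle A,\bar Y\rangle/(1+\nu)=1$.

**If every phase ends, we obtain a candidate.** By Lemma 5, each recorded set $B$ has $\sum_{i\in B}w_i\le3/\Lambda$. So each phase multiplies the total weight by at most $1+3/\Lambda$. If index $i$ lies in $n_i$ of the recorded sets, then

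$$2^{n_i}\le d(1+3/\Lambda)^N,\qquad\text{which gives}\qquad n_i\le6N/\Lambda.$$

Let $(\bar Q,\bar a,\bar q)$ be the average of the recorded triples. Each recorded $P$ is positive semidefinite, so $\bar Q\succeq A$. Each recorded $a$ and $q$ is nonnegative.

If $i$ or $j$ lies in $B$, then the recorded $(i,j)$ entry is $A_{ij}$, which has magnitude at most $1$. Hence $\bar Q_{ii}\le\bar a+6/\Lambda$ for every $i$. Likewise $|\bar Q_{ij}|\le\bar q+12/\Lambda$ for every pair that was not missed in the last step of any phase.

Return $(\bar Q,\ \bar a+12/\Lambda,\ \bar q+12/\Lambda)$. It satisfies

$$(\bar a+12/\Lambda)+(k-1)(\bar q+12/\Lambda)\le1+3\eta+12k/\Lambda=1+\varepsilon.$$

In (a), Lemmas 5 and 6 show that its violation graph avoids $F$ and has degree at most $N\Delta_0=\Delta$. In (b), no pair is ever missed, so (1) gives $\mathrm{SDP}_k(A)\le1+\varepsilon$.

**Computing $P_s$.** We follow [AK]. The matrix $J=-\frac\theta2\sum_{r<s}G_r$ has $O(dT)$ nonzero entries. Its norm is at most $\theta T\Gamma=O((k/\varepsilon)^2\log d)$.

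Put $\xi=\eta/(12\Gamma)$. A Taylor polynomial $f$ of the exponential, of degree $O((k/\varepsilon)^2\log d)$, satisfies

$$(1-\xi)E_s\preceq f(J)^2\preceq(1+\xi)E_s.$$

Consequently the $(i,j)$ entries of $f(J)^2$ and $E_s$ differ by at most $\xi\sqrt{(E_s)_{ii}(E_s)_{jj}}$.

In (b), let $\hat E=f(J)^2$. In (a), let $\hat E=f(J)\Pi\Pi^\top f(J)$, where $\Pi$ is a fresh Johnson–Lindenstrauss matrix of accuracy $\xi$, with $O^*(1)$ columns. In both cases (w.h.p. in case (a)),

$$|(\hat E-E_s)_{ij}|\le3\xi\sqrt{(E_s)_{ii}(E_s)_{jj}}.$$

In particular, $(1+\operatorname{tr}\hat E)/(1+\operatorname{tr}E_s)$ lies in $[1-3\xi,1+3\xi]$. So

$$P_s=\frac{W^{-1/2}\hat EW^{-1/2}}{1+\operatorname{tr}\hat E}$$

satisfies (3), because $6\xi/(1-3\xi)\le\eta/\Gamma$.

**Running time.** There are at most $NT=O((k/\varepsilon)^5\log^2d)$ steps.

In (a), we store only a factor of $P_s$. It has $O^*(1)$ columns and is computed in time $O^*(d)$ by Horner's rule. The greedy response evaluates and sorts $O^*(|F|+d^2/\Delta)$ entries, each at cost $O^*(1)$.

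In (b), we apply $f(J)$ twice to the identity, using sparse multiplication. This costs $O(d^2T\deg f)=O(d^2(k/\varepsilon)^6\log^2d)$ per step, which dominates the cost of the greedy response. ∎

## 4. Solving the SDP in nearly linear time

Proposition 7(a) runs in subquadratic time but leaves some violations. We remove them by a recursion. Large violations must be found often but are cheap to find. Small violations are expensive to find but are sought rarely.

### 4.1 Finding large entries

The following lemma is a version of CountSketch [CCF] and compressed matrix multiplication [Pa].

**Lemma 8.** There is a constant $C$ with the following property. Let $E$ be a $d\times d$ matrix with at most $D$ entries of magnitude greater than $\sigma$ in each row and column, where $D\ge1$. Let $t>0$, and let $b$ be an integer with

$$C\max\Big\{\sqrt{dD},\ \frac{d\sigma\sqrt{\log_2d}}t\Big\}\le b\le d.$$

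Without seeing $E$, one can draw $\tilde O(1)$ pairs $(S,S')$ of $b\times d$ matrices, each with at most one nonzero entry per column. From the sketches $SES'^\top$ one can compute a list of positions in time $\tilde O(b^2)$. W.h.p. the list contains every position with $|E_{ij}|\ge t$, and has size at most $dD$.

*Proof.* In one trial, choose independent uniformly random maps $h,h':[d]\to[b]$ and signs $s_i,s'_j$. Position $(i,j)$ contributes $s_is'_jE_{ij}$ to the cell $(h(i),h'(j))$.

For each cell, compute the total contribution. For each of the $2\lceil\log_2d\rceil$ bits encoding a position, also compute the sum restricted to positions where that bit is $1$. Each of these arrays has the form $SES'^\top$.

A cell whose total has magnitude at least $t/2$ decodes a position: a bit is set to $1$ exactly when its restricted sum has magnitude at least $t/2$. The cell *nominates* this position if the position hashes to that cell.

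Fix $(i,j)$. The probability that another entry of magnitude greater than $\sigma$ shares its cell is at most $2D/b+dD/b^2\le3/C^2$. The entries other than $(i,j)$ of magnitude at most $\sigma$ contribute noise to each of the cell's sums. This noise has second moment at most

$$\sigma^2\Big(\frac{2d}b+\frac{d^2}{b^2}\Big)\le\frac{3t^2}{C^2\log_2d}.$$

Take $C$ large. By Chebyshev's inequality and a union bound, with probability $0.9$ there is no such collision and every noise term has magnitude less than $t/4$. On this event, $(i,j)$ is nominated if $|E_{ij}|\ge t$. It is not nominated if $|E_{ij}|\le\sigma$, because $\sigma\le t/C\le t/4$.

Run $O(\log(d/\delta))$ trials and keep the positions nominated in a majority of them. A Chernoff bound and a union bound over positions finish the proof. ∎

### 4.2 The recursion

Write $\operatorname{nnz}(A)$ for the number of nonzero entries of $A$.

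**Proposition 9.** Let $A$ be admissible, stored both as an array and as a list of nonzero entries. Let $F$ be a set of pairs and let $\varepsilon/k\le t\le1$. In time

$$\tilde O\Big(\operatorname{nnz}(A)+d^2\min\{(kt)^{-1},(kt)^{-2}\}\Big)+O^*(|F|+d^{1.83})$$

one can find, w.h.p., either a witness or a candidate with the following properties: every excess is at most $t$, and the violation graph avoids $F$ and has degree $O^*(d^{1/4})$.

*Proof.* Put $H=\lceil\log_2(9/t)\rceil$ and

$$t_h=3\Big(\frac{1+1/H}2\Big)^h\qquad(0\le h\le H).$$

Then $3\cdot2^{-h}\le t_h\le9\cdot2^{-h}$, so $t_H\le t$.

We define a procedure $\mathrm{Solve}(h,F)$. Whenever any call finds a witness, we stop and return it. For $h=0$, apply Proposition 7(a) with $\Delta=d^{1/4}$. For $h\ge1$:

1. Obtain a first candidate from $\mathrm{Solve}(h-1,F)$.
2. Find the set $F^+$ of pairs whose excess in this candidate is greater than $t_{h-1}/H$.
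3. Obtain a second candidate from $\mathrm{Solve}(h-1,F\cup F^+)$.
4. Return the average of the two candidates.

**Correctness.** By induction, the violation graph of the output avoids $F$ and has degree at most $2^hd^{1/4}$.

We claim that every excess is at most $t_h$. For $h=0$ this follows from $|Q_{ij}|\le3$. Let $h\ge1$. A pair in $F^+$ has zero excess in the second candidate, so its excess in the average is at most $t_{h-1}/2$. Any other pair has excess at most $(t_{h-1}/H+t_{h-1})/2=t_h$. Thus $\mathrm{Solve}(H,F)$ has the required output.

The $2^H=O^*(1)$ calls at height $0$ cost $O^*(|F|+d^{7/4})$ in total.

**Implementing step 2.** Apply Lemma 8 to the matrix $Q=A+UU^\top$ of the first candidate. Use $\sigma=4/k$, $D=2^Hd^{1/4}+1$, and threshold $t_{h-1}/H$. Let $b_h$ be the least integer satisfying the lower bound on $b$ in that lemma. Then

$$b_h^2=\tilde O(d^24^h/k^2)+O^*(d^{5/4}).$$

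If $b_h>d$, compute all of $Q$ using (2). Otherwise use

$$SQS'^\top=SAS'^\top+(SU)(S'U)^\top.$$

We draw the sketching matrices once per height and precompute all the terms $SAS'^\top$. This costs $\tilde O(\operatorname{nnz}(A)+b_h^2)$ per height. The second term is computed using (2). We then evaluate the $O^*(d^{5/4})$ listed entries exactly, which determines $F^+$.

Reusing the sketches is valid for the following reason. Consider an ideal execution that finds every $F^+$ by brute force. Its candidates are independent of the sketches, so w.h.p. the sketches succeed on all of them. On that event the real and ideal executions coincide.

**Total cost.** One execution of step 2 at height $h$ costs

$$\tilde O(\min\{d,b_h\}^2)+O^*(d^{1.83})=\tilde O(d^2\min\{1,4^h/k^2\})+O^*(d^{1.83}).$$

There are $2^{H-h}$ such executions. Since $\min\{1,x^2\}\le x$ for $x\ge0$,

$$\sum_{h=1}^H2^{H-h}\min\{1,4^h/k^2\}\le\min\Big\{\frac{H2^H}k,\ \frac{2\cdot4^H}{k^2}\Big\}.$$

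As $2^H=O(1/t)$, the claimed bound follows. ∎

### 4.3 Proof of Theorem 2

Let $\mu=\max_iM_{ii}$. We may assume $\mu>0$, since otherwise $M=0$. Some $e_ie_i^\top$ has value $\mu$, and (1) gives $\mathrm{SDP}_k(M)\le k\mu$.

For $\lambda\ge\mu$, the matrix $A=M/\lambda$ is admissible. For part (a), apply Proposition 9 with $t=\varepsilon/k$ and $F=\emptyset$. For part (b), apply Proposition 7(b). We obtain either a feasible matrix of value at least $\lambda$ or, by (1), the bound $\mathrm{SDP}_k(M)\le(1+2\varepsilon)\lambda$.

Perform binary search on the grid $\lambda_j=\mu(1+\varepsilon)^j$. After $O(\log(k/\varepsilon))$ calls we have a feasible $X$ at one grid point and an upper bound at the next. Thus

$$\mathrm{SDP}_k(M)\le(1+2\varepsilon)(1+\varepsilon)\langle M,X\rangle\le(1+5\varepsilon)\langle M,X\rangle.$$

Replace $\varepsilon$ by $\varepsilon/5$. The time in (b) is as stated. The time in (a) is

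$$\tilde O(d^2/\varepsilon)+O^*(d^{1.83})=\tilde O(d^2/\varepsilon+(k/\varepsilon)^{O(1)}).\qquad∎$$

## 5. Proof of Theorem 1

Let the algorithm of [IP] have running time $O(d^2+dk^{C_1\log k})$, and let $k_0$ be a large constant. If $k\le k_0$ or $k^{C_1\log k}\le d$, that algorithm already takes time $O(d^2)$. So we may assume

$$k>k_0\qquad\text{and}\qquad\log d=O(\log^2k).\tag{6}$$

We use their algorithm only here, to remove logarithmic factors.

If some $M_{ii}\ge1$, return $e_ie_i^\top$. Otherwise $M$ is admissible. Proposition 7(b) with $\varepsilon=1$ then solves the problem in time $O(d^2k^{11}\log^8k)$. This proves part (b).

For part (a), we must save more than the logarithmic factors in Theorem 2. We use the fact that a $k$-sparse vector is affected by small violations only when there are many of them inside its support.

**Thresholding.** This step is from [IP]. Suppose row $i$ has $16k^2$ off-diagonal entries of magnitude at least $1/(4k)$. Let $z$ be the restriction of the row to these entries, and let $u=z/\|z\|$. By Cauchy–Schwarz,

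$$1\le\|z\|^2=(u^\top Me_i)^2\le(u^\top Mu)M_{ii}\le u^\top Mu,$$

so we return $uu^\top$.

Otherwise, set to zero all off-diagonal entries of magnitude less than $1/(4k)$, multiply the matrix by $4/5$, and call the result $A$. This takes time $O(d^2)$. The matrix $A$ is admissible and has $O(dk^2)$ nonzero entries. It satisfies

$$|\langle M-\tfrac54A,X\rangle|\le\tfrac14\qquad(X\in\mathcal X_k).$$

So a witness for $A$ is a valid output for $M$. Also, if $\|M\|_{\mathrm{op},k}>2$, then some $k$-sparse unit vector $v$ has $v^\top Av>1.4$.

**The algorithm.** Set

$$\varepsilon=0.1,\qquad\delta=0.001,\qquad t=k^{-0.9},\qquad p=k^{-1/4},\qquad R=\lceil10k^{0.1}\rceil.$$

Partition $[d]$ uniformly at random into $\chi=\min\{d,1000k^2\}$ classes whose sizes differ by at most one. Start with $F_1=\emptyset$. For $r=1,\dots,R$:

1. Apply Proposition 9 with $F_r$ and $t$. If it finds a witness, return it. Otherwise let $(Q_r,a_r,q_r)$ be the candidate and $V_r$ its violation graph.
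2. Select each pair of distinct classes independently with probability $p$. Compute the selected blocks of $Q_r$ using (2). Let $V'_r$ consist of the edges of $V_r$ in these blocks.
3. Let $F_{r+1}$ be $F_r$ together with all pairs at distance at most $3$ in $V'_r$.

If no round returns a witness, report that $\|M\|_{\mathrm{op},k}\le2$.

**Running time.** In each round:

* step 1 costs $\tilde O(d^2k^{-0.2})+O^*(d^{1.83})$;
* step 2 has expected cost $\tilde O(pd^2)+O^*(d^{1.83})$;
* step 3 costs $O^*(d^{7/4})$ and adds at most that many pairs, since $V_r$ has degree $O^*(d^{1/4})$.

By Markov's inequality, with probability $0.999$ the total time is

$$O(d^2)+\tilde O(d^2k^{-0.1})+O^*(d^{1.83}).$$

By (6), this is $O(d^2+k^{O(1)})$.

**Correctness.** Fix a $k$-sparse unit vector $v$ with $v^\top Av>1.4$, and let $\mathcal S$ be its support. We must show that some round returns a witness.

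Two fixed indices share a class with probability at most $1/\chi$, and never do so if $\chi=d$. So with probability $0.999$, the elements of $\mathcal S$ lie in distinct classes. Condition on such a partition. Given $V_r$, its edges inside $\mathcal S$ then belong to $V_r'$ independently with probability $p$.

Let $u_r$ be the number of edges of $V_r$ inside $\mathcal S$ that are not in $F_{r+1}$. Set $u_r=0$ if round $r$ produces no candidate. We claim that

$$\mathbb E\,u_r\le k^{3/2}/p=k^{7/4}.\tag{7}$$

The argument follows the sampling lemma of [KKT]. Process the edges of $V_r$ inside $\mathcal S$ in a fixed order, while building a subgraph $\mathcal H$ of $V'_r$. Skip an edge if its endpoints are already within distance $3$ in $\mathcal H$. Otherwise inspect it, and add it to $\mathcal H$ if it belongs to $V'_r$.

The graph $\mathcal H$ has no $4$-cycle, so it has at most $k^{3/2}$ edges by the Kővári–Sós–Turán bound. Its expected size is $p$ times the expected number of inspected edges. Every skipped edge lies in $F_{r+1}$. This proves (7).

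Suppose that all $R$ rounds produce candidates. On $\mathcal S\times\mathcal S$, write

$$Q_r=C_r+E'_r+E''_r.$$

Here $C_r$ is $Q_r$ with its off-diagonal entries clipped to $[-q_r,q_r]$. The remainder is split into $E'_r$, supported on $V_r\cap F_{r+1}$, and $E''_r$, supported on $V_r\setminus F_{r+1}$. All entries of $E'_r$ and $E''_r$ have magnitude at most $t$. We bound the three parts separately, using $\|v\|_1^2\le k$.

* We have $v^\top C_rv\le a_r+(k-1)q_r\le1.1$.
* Since $V_r$ avoids $F_r$, the matrix $E'_r$ is supported on $F_{r+1}\setminus F_r$. These supports are disjoint, so $\frac1R\sum_rv^\top E'_rv\le kt/R\le0.1$.
* We have $v^\top E''_rv\le\|E''_r\|_F\le t\sqrt{2u_r}$.

Since $Q_r\succeq A$ for every $r$, we obtain

$$1.4<v^\top Av\le1.2+\frac1R\sum_rt\sqrt{2u_r}.$$

By (7) and Jensen's inequality, the last term has expectation at most $\sqrt2\,k^{-1/40}$. For large $k_0$, it exceeds $0.2$ with probability at most $0.001$. The failure probabilities sum to less than $0.01$. ∎

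## 6. Proof of Theorem 3

We prove the theorem with $K=2(4k/\varepsilon)^{1+\gamma}$ and the upper bound $1+8\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/8$ gives the stated form. Put

$$\alpha=\frac\varepsilon{4k},\qquad\tau=\alpha^{1+\gamma}=\frac2K.$$

**Preprocessing.** If some $M_{ii}\ge1$, return $e_ie_i^\top$. Otherwise project the rows of $Z$ to dimension $O^*(1)$, in time $O^*(nd)$. W.h.p. the resulting Gram matrix $\tilde M$ is within $\varepsilon/K$ of $M$ in every entry.

The matrix $A=\tilde M/(1+\varepsilon)$ is admissible, and each entry costs $O^*(1)$ to evaluate. Any $X\in\mathcal X_K$ with $\langle A,X\rangle\ge1$ has $\langle M,X\rangle\ge1$.

**Outer loop.** Start with $F=\emptyset$ and repeat the following $R=\lceil2k/\varepsilon\rceil$ times. Apply Proposition 7(a) with $K$ in place of $k$, with the current $F$, and with a value $\Delta$ chosen below. If it finds a witness, return it. Otherwise, find all pairs with $|Q_{ij}|\ge4\alpha$ in the candidate and add them to $F$.

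Each candidate has $q\le4/K=2\tau<4\alpha$, and its violation graph avoids $F$. So a pair satisfies $|Q_{ij}|\ge4\alpha$ in at most one round. Moreover $Q\succeq0$ and $Q_{ii}\le1+\varepsilon$, so $|Q_{ij}|\le2$.

If no witness is found, the average of the $R$ matrices $Q$ has off-diagonal entries of magnitude at most $4\alpha+2/R\le2\varepsilon/k$. By (1), $\mathrm{SDP}_k(A)\le1+3\varepsilon$. Hence

$$\mathrm{SDP}_k(M)\le(1+\varepsilon)(1+3\varepsilon)+\varepsilon\le1+8\varepsilon.$$

**Finding the pairs.** We use Valiant's method of amplifying correlations by tensor powers [Va], with the padding used in [IP].

Fix $\kappa\in(0,1)$ and a number $\bar\omega>\omega(\kappa)$ with $\bar\omega\ge1+3\kappa/2$. Put

$$\zeta=\frac{\kappa\gamma}{2+2\gamma},\qquad b_0=d^{1/(1+\zeta)},\qquad g=\frac d{b_0}=b_0^\zeta,\qquad\Delta=\frac d{g^2}.$$

The matrix $Q/2$ is the Gram matrix of known vectors $z_i$ of norm at most $1$ and dimension $O^*(1)$. Draw a standard Gaussian vector $x$ and independent standard Gaussian scalars $x_i'$, and set

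$$\phi_i=\operatorname{sign}\Big(\langle x,z_i\rangle+\sqrt{1-\|z_i\|^2}\,x_i'\Big).$$

For $i\ne j$, the Gaussian sign identity gives

$$\psi_{ij}:=\mathbb E\,\phi_i\phi_j=\tfrac2\pi\arcsin(Q_{ij}/2).$$

Thus $|\psi_{ij}|\le\tau$ outside the violation graph, while $|\psi_{ij}|\ge\alpha$ for the pairs we seek.

Let $\ell$ be the least positive integer with $\alpha^{-\gamma\ell}\ge g\log_2d$. Then $\ell=O(\log d)$. By minimality,

$$\tau^{-2\ell}=O^*(g^{2+2/\gamma})=O^*(b_0^\kappa).$$

Form a $d\times m$ matrix $\Psi$ with $m=\tilde O(\tau^{-2\ell})$ independent columns. Each column is the entrywise product of $\ell$ independent copies of $\phi$. Let $E=\Psi\Psi^\top/m$. By Hoeffding's inequality, w.h.p.

$$|E_{ij}-\psi_{ij}^\ell|\le\tau^\ell/2\qquad\text{for all }i\ne j.$$

Apply Lemma 8 to $E$ with $\sigma=2\tau^\ell$, $t=\alpha^\ell/2$ and $D=\Delta+1$. Since $\sigma/t\le4/(g\log_2d)$, we can take $b=\lceil4Cb_0\rceil$. If this exceeds $d$, then $d$ is bounded by a constant and we use brute force. The resulting list contains every pair we seek, and we check its entries in $Q$ exactly.

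**Running time.** There are $O^*(1)$ rounds. In each round:

* constructing $\Psi$ and the matrices $S\Psi$ and $S'\Psi$ costs $O^*(db_0^\kappa)$;
* the products $(S\Psi)(S'\Psi)^\top$ cost $O^*(b_0^{\bar\omega})$;
* the list and the set $F$ have size $O^*(d\Delta)=O^*(b_0^2)$;
* Proposition 7 costs $O^*(|F|+dg^2)$, and $g^2\le b_0^\kappa$.

Since $db_0^\kappa=b_0^{1+\zeta+\kappa}\le b_0^{\bar\omega}$, the total time is $O^*(nd+d^{\bar\omega/(1+\zeta)})$.

For general $\gamma$, take $\kappa=0.3$ and $\bar\omega$ sufficiently close to $2$. With $u=\gamma/(1+\gamma)$ we have $2/(1+0.15u)\le2-0.26u$, which gives the exponent $2-u/4$.

For $\gamma=100$, take $\kappa=0.8$ and $\bar\omega=2.225$. The exponent is $2.225/(1+80/202)<1.6$. ∎

*Remark.* The bound $\omega(0.709)<2.092$ from the recent preprint [OAI] lowers $1.6$ to $1.55$ in the same formula. Nothing else here depends on that preprint.

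## 7. Proof of Corollary 4

Let $\|x\|_{2,K}$ be the Euclidean norm of the $K$ coordinates of $x$ that are largest in magnitude. Call a data set $G$ *$(\varepsilon,s_1,s_2,K)$-stable about $\mu$* if every $G'\subseteq G$ with $|G'|\ge(1-10\varepsilon)|G|$ satisfies

$$\Big\|\frac1{|G'|}\sum_{x\in G'}(x-\mu)\Big\|_{2,K}\le s_1,\qquad\sup_{X\in\mathcal X_K}\Big|\frac1{|G'|}\sum_{x\in G'}(x-\mu)^\top X(x-\mu)-1\Big|\le s_2.$$

We use three results from Section 3 of [IP], for integers $k\le K\le d$. Each can be made to hold with probability $0.999$.

1. **Filtering.** Let $\varepsilon\le1/18$ and $s_2\ge\varepsilon$. Suppose we are given an $\varepsilon$-corruption of a stable set of $n$ points. Suppose also that a routine, given a data set with empirical covariance $M$, either certifies $\|M\|_{\mathrm{op},k}<R$ or returns $X\in\mathcal X_K$ with $\langle M,X\rangle>1+48s_2$. Here $R>1+48s_2$, and the routine may fail with probability $1/(24n)$. Then $\mu$ can be estimated in $\|\cdot\|_{2,k}$ with error
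$$O\big(s_1+\sqrt{\varepsilon(R-1+s_2)}\big).$$
The estimator uses $O(n)$ calls to the routine, $O(n^2)$ evaluations of the returned quadratic forms, and $O(n^2d)$ further time.

2. **Subgaussian stability.** A set of $CK^2\log d/\varepsilon^2$ subgaussian samples, for a large constant $C$, is stable about the mean with $s_1=O(\varepsilon\sqrt{\log(1/\varepsilon)})$ and $s_2=O(\varepsilon\log(1/\varepsilon))$.

3. **Heavy-tailed preprocessing** (based on [DKLP]). Take $n=CK^2\log d/\varepsilon$ corrupted heavy-tailed samples. Averaging in groups, rescaling by $\Theta(\varepsilon^{-1/2})$ and truncating takes time $O(nd)$ and produces $O(\varepsilon n)$ points. These points form a $0.05$-corruption of a $(0.05,O(1),O(1),K)$-stable set. Its center is within $O(1)$ of the rescaled mean in $\|\cdot\|_{2,K}$.

To implement the routine in item 1, apply Theorem 2(a) or Theorem 3 to $M/(1+49s_2)$. Use accuracy equal to the corruption rate, which is $\varepsilon$ in the subgaussian case and $0.05$ in the heavy-tailed case. This gives $R=1+O(s_2)$.

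With Theorem 2 we have $K=k$. With Theorem 3 we round its value of $K$ up and cap it at $d$. This is harmless because $\mathcal X_K=\mathcal X_d$ for $K\ge d$.

Items 1–3 now give the stated sample sizes, and the stated errors in $\|\cdot\|_{2,k}$. Keeping the $k$ largest coordinates of the estimate converts these to $\ell_2$ errors at the cost of a factor $\sqrt6$, as in [IP].

It remains to bound the time. The returned matrices have $O^*(d)$ nonzero entries, so all work outside the routine costs $O^*(d)$. With Theorem 3, the calls cost $O^*(d^{e(\gamma)})$ in total. With Theorem 2, we form each covariance matrix using (2). There are $O(k^2\log d)$ calls at constant accuracy in the heavy-tailed case, and $O(k^2\log d/\varepsilon^2)$ calls at accuracy $\varepsilon$ in the subgaussian case. This gives the stated times. ∎

## References

* [AK] S. Arora, S. Kale. A combinatorial, primal-dual approach to semidefinite programs. *J. ACM*, 2016.
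* [BDGV] F. Brandão, A. Dalzell, A. Gilyén, F. Vasconcelos. Solving sparse SDPs in sublinear time: a classical algorithm inspired by the quantum OR lemma. arXiv:2609.40302.
* [CCF] M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. ICALP 2002.
* [Cl] K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM*, 1995.
* [Co] D. Coppersmith. Rapid multiplication of rectangular matrices. *SIAM J. Comput.*, 1982.
* [dEJL] A. d'Aspremont, L. El Ghaoui, M. Jordan, G. Lanckriet. A direct formulation for sparse PCA using semidefinite programming. *SIAM Review*, 2007.
* [DKLP] I. Diakonikolas, D. Kane, J. Lee, A. Pensia. Outlier-robust sparse mean estimation for heavy-tailed distributions. NeurIPS 2022.
* [IP] G. Iakovidis, A. Pensia. Fast algorithms for sparse PCA and robust sparse estimation. arXiv:2609.09701.
* [KKT] D. Karger, P. Klein, R. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. *J. ACM*, 1995.
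* [KSTZ] S. Kumar, P. Sarkar, K. Tian, P. Zhang. Combinatorial sparse PCA beyond the spiked identity model. arXiv:2603.02607.
* [LG] F. Le Gall. Faster algorithms for rectangular matrix multiplication. FOCS 2012; arXiv:1204.1111, Theorem 1.1 and Table 1.
* [LP] Y. T. Lee, S. Padmanabhan. An $\tilde O(m/\varepsilon^{3.5})$-cost algorithm for semidefinite programs with diagonal constraints. arXiv:1903.01859.
* [LW] N. Littlestone, M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
* [OAI] OpenAI. Complex matrix multiplication below 2.258 and rectangular bounds. Preprint, September 2026.
* [Pa] R. Pagh. Compressed matrix multiplication. *ACM Trans. Comput. Theory*, 2013.
* [Pe] A. Pensia. A sub-quadratic time algorithm for robust sparse mean estimation. arXiv:2403.04726.
* [St] D. Steurer. Fast SDP algorithms for constraint satisfaction problems. SODA 2010.
* [Va] G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM*, 2015.
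* [Wi] R. Williams. New algorithms and lower bounds for circuits with linear threshold gates. STOC 2014, Appendix A of the full version.
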